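# A short proof of the Basu–Riener theorem on equivariant Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Riener studied closed semi-algebraic sets defined by $s$ symmetric polynomials of degree at most $d$ in $k$ variables. They proved that the orbit space has no cohomology in degrees $\ge d$, and has total Betti number at most $d^{O(d)}s^dk^{\lfloor d/2\rfloor-1}$. Their proof rests on theorems of Arnold, Givental and Kostov, and on a system of infinitesimal neighbourhoods. We give a proof that uses neither. Two elementary lemmas on polynomials in one variable yield an explicit deformation retraction, and the bound follows by adding faces one at a time.

## 1. Introduction

Let $R$ be a real closed field. Cohomology has coefficients in an arbitrary field unless stated otherwise, and $b(\cdot)$ is the sum of the Betti numbers of a set or of a pair. A set is *$\mathcal P$-closed* if it is obtained by finite unions and intersections from the sets $\{P\ge0\}$ and $\{P\le 0\}$, $P\in\mathcal P$. The letter $C$ denotes absolute constants. Put $M(k,1)=1$ and

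$$M(k,n)=\binom{k-\lceil n/2\rceil-1}{\lfloor n/2\rfloor-1}\le k^{\lfloor n/2\rfloor-1}\qquad(2\le n\le k).$$

**Theorem 1.** *Let $k,d,s\ge1$ and $n=\min(k,d)$. Let $\mathcal P$ consist of $s$ symmetric polynomials of degree at most $d$ in $k$ variables, and let $S\subset R^k$ be $\mathcal P$-closed.*

*(a) $H^p(S/\mathfrak S_k)=0$ for all $p\ge n$.*

*(b) If $d\ge2$, then $b(S/\mathfrak S_k)\le (Csd)^n\,M(k,n)$.*

This is the main result of Basu and Riener [BR], with a smaller constant. Their bound is $(O(sdn))^nF(d,k)$, where $F(d,k)=(2^d-1)(\lfloor d/2\rfloor-1)!\,M(k,d)$ for $d\le k$. For $d>k$ they use $(2^k-1)(k-1)!$, whereas $M(k,k)=1$. Section 4 obtains their other theorems from the same argument: several blocks of variables, o-minimal structures, and the algorithm.

### Previous proofs

Weaker bounds were first obtained by equivariant Morse theory [BR1]. The proof in [BR] has two stages.

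1. It replaces the orbit space by the intersection of $S$ with certain faces of the Weyl chamber. This stage quotes theorems of Arnold [A], Givental [G] and Kostov [K] on the level sets of power sums (see also Meguerditchian [M]). It combines them with the Vietoris–Begle theorem and Sard's theorem.
2. It bounds the Betti numbers of that intersection. This stage thickens and shrinks the faces over fields of Puiseux series, counts chains of faces, and refines the Mayer–Vietoris estimates of [BPR].

Later treatments [BR2, RSV] also quote Arnold, Givental and Kostov. Lien and Schabert [LS] prove a generalisation of the Arnold–Meguerditchian theorem. They use Kostov's theorem, Lagrange multipliers, a Hessian criterion, induction over strata and a perturbation to generic fibres.

### What is new

The first stage is proved here from scratch. One combinatorial notion, the *staircase*, gives both existence and uniqueness of a distinguished point in each level set. The argument needs no genericity assumption and works directly over $R$. The second stage becomes the single inequality (3) below. As a by-product, Section 5 improves the joint dependence on $s$ and $k$.

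Several ideas are borrowed. The statements of Theorem 4 and Lemma 5 are essentially contained in [A, G, K, M, BR], as is the idea of forgetting one power sum at a time. Counting sign changes is classical in moment theory [KS], and Steinig [St] used it for equal sums of like powers. Perturbing a factor of a real-rooted polynomial by a constant appears in Riener's proof of the degree principle [R].

### Facts used

Besides elementary algebra and homology, the proof of Theorem 1 uses three textbook facts [BPR, Chapters 3, 5, 7]. None of them concerns symmetry.

**(F1)** A continuous semi-algebraic image of a closed bounded semi-algebraic set is closed and bounded. So on such a set, continuous semi-algebraic functions attain their maxima, and continuous semi-algebraic injections are homeomorphisms onto their images.

**(F2)** A closed semi-algebraic set deformation retracts onto its intersection with any large enough closed ball centred at $0$. A closed bounded semi-algebraic set can be triangulated compatibly with finitely many semi-algebraic subsets.

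**(F3)** (The Oleĭnik–Petrovskiĭ–Thom–Milnor bound, as extended by Basu, Pollack and Roy.) If $\mathcal Q$ consists of $s\ge1$ polynomials of degree at most $d$, then every $\mathcal Q$-closed set $Y\subset R^m$ has $b(Y)\le(Csd)^m$.

## 2. Retracting the Weyl chamber

Put

$$W=\{x\in R^k:x_1\ge\dots\ge x_k\},\qquad p_j(x)=\sum_i x_i^j,\qquad \Psi_n=(p_1,\dots,p_n),$$

and $\Pi_n=\Psi_n(W)=\Psi_n(R^k)$. A **staircase** of length $m$ in $x\in W$ is a subsequence, with indices $i_1<\dots<i_m$, in which every second step is strict:

$$x_{i_1}\ge x_{i_2}>x_{i_3}\ge x_{i_4}>x_{i_5}\ge\cdots .$$

For $2\le n\le k$ let

$$Z_n=\{x\in W: x\text{ has no staircase of length }n+1\}.$$

Having a staircase of a given length is an open condition on $x\in W$. Thus $Z_2\subset\dots\subset Z_k=W$ are closed semi-algebraic sets.

**Lemma 2.** *If $x,y\in W$ are distinct and $\Psi_n(x)=\Psi_n(y)$, then one of them has a staircase of length $n+1$.*

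*Proof.* Discard the indices $i$ with $x_i=y_i$. Cut the remaining indices, in order, into maximal runs $I_1,\dots,I_m$ on which $y_i-x_i$ has constant sign. Exchanging $x$ and $y$ if necessary, assume that the sign on $I_j$ is $(-1)^{j-1}$. For $i\in I_j$ and $i'\in I_{j+1}$ we have

$$y_i>x_i\ge x_{i'}>y_{i'}\quad(j\text{ odd}),\qquad x_i>y_i\ge y_{i'}>x_{i'}\quad(j\text{ even}).\tag{1}$$

By the even case, one index from each run gives a staircase of length $m$ in $x$. It remains to show that $m>n$.

Let $c_j=\min\{x_i,y_i:i\in I_j\}$ and $c_0=+\infty$. By (1), we have $c_1>\dots>c_m$, and $c_j\le x_i,y_i\le c_{j-1}$ for $i\in I_j$. Take a polynomial $Q$ of degree $m$ with

$$Q'(t)=(t-c_1)\cdots(t-c_{m-1}).$$

On $(c_j,c_{j-1})$ the sign of $Q'$ is $(-1)^{j-1}$, which is the sign of $y_i-x_i$ on $I_j$. So $Q(y_i)>Q(x_i)$ whenever $x_i\ne y_i$, and hence $\sum_iQ(y_i)>\sum_iQ(x_i)$. Since $\Psi_n(x)=\Psi_n(y)$, this forces $m=\deg Q>n$. ∎

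**Lemma 3.** *Suppose that $x\in W$ has a staircase of length $n+1$. For every small enough $\varepsilon>0$ there is $x'\in W$ with $\Psi_n(x')=\Psi_n(x)$ and $p_{n+1}(x')=p_{n+1}(x)+(n+1)\varepsilon$.*

*Proof.* Let $z_1\ge z_2>z_3\ge\cdots$ be the staircase, and put $h(t)=\prod_{j=1}^{n+1}(t-z_j)$. Consider the intervals

$$(z_1,+\infty),\quad(z_3,z_2),\quad(z_5,z_4),\quad\dots,$$

ending with $(-\infty,z_{n+1})$ if $n+1$ is even. They are nonempty and disjoint, and $h>0$ on each. Counted interval by interval, they have $n+1$ finite endpoints, and $h$ vanishes at all of these.

Choose a point in each interval, and let $\varepsilon>0$ be smaller than the values of $h$ at the chosen points. Then $h-\varepsilon$ has a root strictly between each chosen point and each finite endpoint of its interval. So it has $n+1$ roots in $R$.

The polynomials $h$ and $h-\varepsilon$ differ only in the constant term. By Newton's identities, their roots have the same first $n$ power sums, and the next power sum is larger by $(n+1)\varepsilon$ for $h-\varepsilon$. Replace the coordinates $z_j$ of $x$ by the roots of $h-\varepsilon$, and sort. ∎

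**Theorem 4.** *Let $2\le n\le k$.*

*(i) $\Pi_n$ is closed, and $\Psi_n:Z_n\to\Pi_n$ is a homeomorphism.*

*(ii) There is a semi-algebraic deformation retraction of $W$ onto $Z_n$ that preserves $\Psi_n$.*

*Proof.* (i) The map is injective by Lemma 2. It is surjective for $n=k$ because $Z_k=W$. For $n<k$ and $a\in\Pi_n$, the fibre $V_a=W\cap\Psi_n^{-1}(a)$ is closed, and it is bounded because $p_2$ is constant on it. A point maximising $p_{n+1}$ on $V_a$ lies in $Z_n$ by Lemma 3. So the map is bijective. Call its inverse $\sigma_n$.

For each $\rho\in R$, apply (F1) to $Z_n\cap\{p_2\le\rho\}$. It shows that $\Pi_n\cap\{a_2\le\rho\}$ is closed and that $\sigma_n$ is continuous on it. As $\rho$ is arbitrary, (i) follows.

(ii) Since $W=Z_k$, it suffices to deformation retract $Z_{n+1}$ onto $Z_n$, preserving $\Psi_n$, whenever $2\le n<k$.

We first show that $p_{n+1}(V_a)$ is an interval. Its maximum is attained at $\sigma_n(a)$, by the proof of (i). Let $c$ lie between its minimum and its maximum, and let $w$ maximise $p_{n+1}$ on $V_a\cap\{p_{n+1}\le c\}$. If $p_{n+1}(w)<c$, then $w\neq\sigma_n(a)$, so $w\notin Z_n$. Lemma 3 with a small $\varepsilon$ then contradicts the choice of $w$. Hence $p_{n+1}(w)=c$.

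For $x\in Z_{n+1}$ put $r(x)=\sigma_n(\Psi_n(x))\in Z_n\subset Z_{n+1}$. By the previous paragraph, the segment from $\Psi_{n+1}(x)$ to $\Psi_{n+1}(r(x))$ lies in $\Pi_{n+1}$. We may therefore define

$$H(x,t)=\sigma_{n+1}\big((1-t)\,\Psi_{n+1}(x)+t\,\Psi_{n+1}(r(x))\big),\qquad 0\le t\le1.$$

This is a continuous semi-algebraic homotopy from the identity of $Z_{n+1}$ to $r$. It fixes $Z_n$ pointwise and preserves $\Psi_n$. ∎

For $n\le1$ we define $Z_1=\{x_1=\dots=x_k\}$ and $Z_0=\{0\}$. Theorem 4 holds for these too, by straight-line homotopies in the convex set $W$.

Next we identify $Z_n$. A composition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $k$ cuts $\{1,\dots,k\}$ into consecutive segments of sizes $\lambda_j\geq1$. The *face* $W_\lambda$ consists of the points of $W$ that are constant on each segment. Call $\lambda$ *alternating* if $\lambda_j=1$ for all odd $j$.

**Lemma 5.** *For $2\le n\le k$, the set $Z_n$ is the union of the faces $W_\lambda$ over all alternating compositions with $n$ parts. There are $M(k,n)$ of these.*

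*Proof.* Let $x\in W_\lambda$ for such a $\lambda$. By induction, the $j$-th term of a staircase in $x$ lies in segment $j$ or later. Indeed, if it lies in segment $j$ itself, the next term must leave that segment: for odd $j$ the segment is a singleton, and for even $j$ the step is strict. So $x\in Z_n$.

Conversely, cut $x\in Z_n$ from the left by taking one coordinate, then as many equal coordinates as possible, then one coordinate, and so on. The first entries of these segments form a staircase. So $x\in W_\lambda$ for an alternating $\lambda$ with at most $n$ parts. While there are fewer than $n$ parts, split a singleton off the end of the last segment of size at least $2$. This keeps $\lambda$ alternating, since all later segments are singletons.

Finally, the even-numbered parts are $\lfloor n/2\rfloor$ arbitrary positive integers with sum $k-\lceil n/2\rceil$. This gives the count. ∎

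## 3. Proof of Theorem 1

Sorting is a continuous semi-algebraic retraction $R^k\to W$ whose fibres are the orbits. So it identifies $S/\mathfrak S_k$ with $S\cap W$. A symmetric polynomial of degree at most $d$ is a polynomial in $p_1,\dots,p_n$, so $S$ is a union of fibres of $\Psi_n$. Theorem 4 now gives

$$S/\mathfrak S_k\ \cong\ S\cap W\ \simeq\ S\cap Z_n\ \cong\ \Psi_n(S),\tag{2}$$

and shows that $\Psi_n(S)$ is closed in $R^n$.

**(a)** By (F2), $\Psi_n(S)$ is homotopy equivalent to a subcomplex of a triangulated closed $n$-ball. The ball has no simplices of dimension above $n$. Being contractible, it therefore has no nonzero $n$-cycles. Both properties pass to the subcomplex, which proves (a).

**(b)** Let $X$ be the intersection of $S$ with a closed ball so large that $X\cap Z_n\simeq S\cap Z_n$.

The set $Z_n$ is a union of $M(k,n)$ faces of dimension $n$, by Lemma 5 (or by definition if $n=1$). Let $\mathcal F$ be the set of all their faces, so that $|\mathcal F|\le2^{n-1}M(k,n)$.

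For $F\in\mathcal F$, the values $u_1,\dots,u_m$ on the segments are coordinates on the linear span $L_F$ of $F$. Here $m\le n$ and $F=\{u_1\ge\dots\ge u_m\}$. Put

$$\Delta_F=\prod_{j<m}(u_j-u_{j+1}),\qquad D_F=\{u\in L_F:\Delta_F(u)=0\}.$$

Then $\partial F=F\cap D_F$ is the union of the proper faces of $F$. Triangulate $X$ compatibly with all the sets $F$, $L_F$ and $D_F$. We claim that

$$\begin{aligned}b(X\cap Z_n)&\le\sum_{F\in\mathcal F}b(X\cap F,\,X\cap\partial F)\\&\le\sum_{F\in\mathcal F}b(X\cap L_F,\,X\cap D_F)\\&\le\sum_{F\in\mathcal F}\big(b(X\cap L_F)+b(X\cap D_F)\big).\end{aligned}\tag{3}$$

For the first inequality, add the faces one at a time in order of increasing dimension. Each $F$ meets the union of the earlier faces exactly in $\partial F$. By excision and the exact sequence of a pair, adding $F$ raises the total Betti number by at most $b(X\cap F,X\cap\partial F)$.

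For the second, note that $F\setminus\partial F$ is open and closed in $L_F\setminus D_F$. So the relative simplicial chain complex of $(X\cap F,X\cap\partial F)$ is a direct summand of that of $(X\cap L_F,X\cap D_F)$.

The third inequality is again the exact sequence of a pair.

In the coordinates $u$, the sets $X\cap L_F$ and $X\cap D_F$ are $\mathcal Q$-closed, where $\mathcal Q$ consists of the restrictions of the polynomials in $\mathcal P$, the quadratic defining the ball, and $\Delta_F$. These are at most $s+2$ polynomials of degree at most $d$ in at most $n$ variables. By (2), (3) and (F3),

$$b(S/\mathfrak S_k)\le 2^nM(k,n)\,\big(C(s+2)d\big)^n\le(6Csd)^nM(k,n).\qquad∎$$

## 4. The other theorems of Basu and Riener

Each extension below uses a general result about sets without symmetry, as the corresponding proof in [BR] does.

### Several blocks

Let $\mathfrak S_{\mathbf k}=\mathfrak S_{k_1}\times\dots\times\mathfrak S_{k_\omega}$ act on $\omega$ nonempty blocks of variables. Let $\mathcal P$ consist of $s\geq1$ invariant polynomials of degree at most $d_i$ in block $i$, and let $S$ be $\mathcal P$-closed. Put $n_i=\min(k_i,d_i)$ and $N=\sum n_i$.

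**Corollary 6.** *If $N\ge1$, then $H^p(S/\mathfrak S_{\mathbf k})=0$ for $p\ge N$. If all $d_i\ge2$, then*

$$b(S/\mathfrak S_{\mathbf k};\mathbb Z_2)\le\prod_{i=1}^\omega(C\omega^3sd_i)^{n_i}M(k_i,n_i).$$

*Proof.* Each $P\in\mathcal P$ is a polynomial in the first $n_i$ power sums of the blocks $i=1,\dots,\omega$. Applying Theorem 4 in every block gives (2), with $\prod_i Z_{n_i}$ in place of $Z_n$ and a closed subset of $R^N$ on the right. The vanishing follows as before.

Inequality (3) holds with the same proof for products of faces, of which there are at most $\prod_i2^{n_i-1}M(k_i,n_i)$. Here $\Delta_F$ is the product of the polynomials attached to the factors, so it has degree at most $d_i$ in block $i$.

Now replace (F3) by the bound of Basu and Rizzie [BRi]. It states that if $\mathcal Q$ consists of $s$ polynomials of degree at most $d_i$ in the $i$-th block of $m_i$ variables, with all $d_i\ge2$, then every $\mathcal Q$-closed set has total $\mathbb Z_2$-Betti number at most $\prod_i(C\omega^3sd_i)^{m_i}$. ∎

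### Definable sets

Fix an o-minimal structure over $R$ and a closed definable set $V\subset R^q\times R^\ell$, with fibres $V_y\subset R^q$.

**Corollary 7.** *Let $A$ be obtained from $s\geq1$ fibres of $V$ by unions and intersections. Let $G:R^k\to R^q$ have symmetric polynomial components of degree at most $d$, where $1\le d\le k$. Then the symmetric set $S=G^{-1}(A)$ satisfies $H^p(S/\mathfrak S_k)=0$ for $p\ge d$. If $d\ge2$, then*

$$b(S/\mathfrak S_k)\le C_{V,d}\,s^dk^{\lfloor d/2\rfloor-1}.$$

*Proof.* The set $S$ is closed and is a union of fibres of $\Psi_d$, and (F2) holds for definable sets [D]. So (2), the vanishing and (3) hold unchanged.

Replace (F3) by [B, Theorem 2.3]. It states that for a closed definable family $T$ of subsets of $R^m$, any set built from $s$ members by unions and intersections has total Betti number at most $C_Ts^m$.

For each $m\le d$, take the family of all sets $g^{-1}(V_y)$ and $\{Q\ge0\}$, where $g:R^m\to R^q$ and $Q:R^m\to R$ are polynomial of degree at most $d$. With $y$ and the coefficients as parameters, this is a closed definable family depending only on $V,d,m$. Each set in the last line of (3) is built from at most $s+3$ of its members. ∎

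The conditions $N\ge1$ in Corollary 6 and $d\ge2$ in Corollary 7 are not stated in [BR]. The example $S=R^k$ shows that they are necessary.

### The algorithm

**Corollary 8.** *In Theorem 1, the Betti numbers of $S/\mathfrak S_k$ can be computed with $(skd)^{2^{O(d)}}$ arithmetic operations and comparisons.*

*Proof.* By (2), it suffices to treat $\Psi_n(S)=\bigcup_\lambda\Psi_n(S\cap W_\lambda)$, where the union is over the $M(k,n)$ faces that make up $Z_n$. Use the coordinates $u\in R^n$ on each face. Then $\Psi_n(S)$ is the projection of a subset of $R^n\times R^n$ described by at most $k^d(s+2d)$ polynomials of degree at most $d$.

For $t$ polynomials of degree at most $D$ in $m$ variables, quantifier elimination and computing Betti numbers by triangulation each have cost and output size $(tD)^{2^{O(m)}}$ [BPR, Chapters 5, 11]. Apply them in turn. ∎

## 5. A sharper bound

Basu and Riener observe that neither exponent in $s^dk^{\lfloor d/2\rfloor-1}$ can be lowered. Inequality (3) shows that the product can nevertheless be improved. For fixed $d\ge4$, the following bound is of smaller order when both $s$ and $k$ tend to infinity.

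**Proposition 9.** *In Theorem 1, if $2\le d\le k$, then*

$$b(S/\mathfrak S_k)\le(Csd)^d+(Csd)^{d-1}M(k,d).$$

*Proof.* Writing each $P\in\mathcal P$ in power sums gives $S=\Psi_d^{-1}(Y)$, where $Y\subset R^d$ is $\mathcal Q$-closed for a set $\mathcal Q$ of $s$ polynomials of degree at most $d$. Thus $\Psi_d(S)=Y\cap\Pi_d$.

Let $Z'$ be the union of the faces of $Z_d$ of dimension less than $d$. The set $\Sigma=\Psi_d(Z')$ is closed by Theorem 4(i). A point of $Z_d\setminus Z'$ has $d$ distinct coordinates, so $\Psi_d$ is a submersion there, by the Vandermonde determinant. Hence $\Pi_d\setminus\Sigma$ is open in $R^d$.

Its complement and $\Pi_d$ are closed sets with union $R^d$ and intersection $\Sigma$. Intersecting them with $Y$, the Mayer–Vietoris sequence gives

$$b(Y\cap\Pi_d)\le b(Y)+b(Y\cap\Sigma)=b(Y)+b(S\cap Z').$$

Bound the first term by (F3). Bound the second by applying the proof of Theorem 1(b) to $Z'$, whose faces have dimension at most $d-1$. ∎
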